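\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\zb}{\bar z}

\title{A Direct Proof of Fujioka's Criterion for Harmonic Metrics\\ in the Hitchin Section of Rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujioka determined which polynomial Higgs bundles of rank 3 in the Hitchin section on $\C$ or $\C^*$, with a spectral curve of at most two sheets, carry a harmonic metric compatible with the natural symmetric pairing. We give a short proof that uses neither filtered bundles nor any general existence theorem for harmonic metrics. The metric is found by minimizing one explicit functional of two scalar functions, and non-existence follows by averaging one inequality over circles. The second argument does not use compatibility, which answers a question left open by Fujioka.
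\end{abstract}

\section{Introduction}

\subsection{Harmonic bundles}
A Higgs bundle on a Riemann surface $X$ consists of a holomorphic vector bundle $E$ and a holomorphic section $\theta$ of $\operatorname{End}E\otimes K_X$. A Hermitian metric $h$ on $E$ determines a Chern connection $\nabla_h$ and an adjoint $\theta^{*h}$. One calls $h$ harmonic when it solves Hitchin's equation
\begin{equation}\label{hitchin}
 F_{\nabla_h}+\bigl[\theta,\theta^{*h}\bigr]=0.
\end{equation}
On a compact surface, solvability is equivalent to polystability together with $\deg E=0$, by Hitchin \cite{Hi1} and Simpson \cite{Si1}. On a punctured surface there is a similar correspondence in terms of filtered Higgs bundles, due to Simpson \cite{Si2}, Biquard--Boalch \cite{BB} and Mochizuki \cite{Mo}.

\subsection{Higgs bundles in the Hitchin section}
To a pair $q=(q_2,q_3)$ of a holomorphic quadratic and a holomorphic cubic differential, Hitchin \cite{Hi2} attached a Higgs bundle with a non-degenerate symmetric pairing:
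\[
 \K_{X,3}=K_X\oplus\mathcal O_X\oplus K_X^{-1},\qquad
 \theta(q)=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix},\qquad
 C_{X,3}=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
A metric is compatible with $C_{X,3}$ if it makes the induced map $\K_{X,3}\to\K_{X,3}^*$ an isometry. The eigenvalues of $\theta(q)$ form the spectral curve $\Sigma_{X,q}\subset K_X$. Its number of sheets is the largest number of distinct eigenvalues at a point of $X$.

\subsection{Main results}
Throughout, $X$ is $\C$ or $\C^*$ with its standard coordinate $z$, and $q$ is polynomial. This means that $q_j=Q_j(\dd z)^j$ with $Q_j$ in $\C[z]$ or in $\C[z,z^{-1}]$, respectively.

\begin{Question}
For which $q$ does $(\K_{X,3},\theta(q))$ carry a harmonic metric compatible with $C_{X,3}$?
\end{Question}

Li and Mochizuki \cite{LM} showed that it does whenever $\Sigma_{X,q}$ has three sheets. Fujioka \cite{Fu} settled the remaining cases. We prove his two main theorems in the following stronger form.

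\begin{Theorem}\label{main}
Assume that $\Sigma_{\C,q}$ has at most two sheets. Then
\[
 q_2=3\cdot2^{-5/3}f^2(\dd z)^2,\qquad q_3=f^3(\dd z)^3
\]
for some $f\in\C[z]$. When $\deg f\ge2$, the Higgs bundle $(\K_{\C,3},\theta(q))$ carries a harmonic metric compatible with $C_{\C,3}$. For every other $f$ it carries no harmonic metric, compatible or not.
\end{Theorem}

\begin{Theorem}\label{mainstar}
Assume that $\Sigma_{\C^*,q}$ has at most two sheets. Then
\[
 q_2=3\cdot2^{-5/3}f^2(\dd z/z)^2,\qquad q_3=f^3(\dd z/z)^3
\]
for some $f\in\C[z,z^{-1}]$. When $f$ is non-constant, $(\K_{\C^*,3},\theta(q))$ carries a harmonic metric compatible with $C_{\C^*,3}$. When $f$ is constant it carries no harmonic metric, compatible or not.
\end{Theorem}

\begin{Remark}\quad
\begin{itemize}\itemsep=0pt
 \item The theorems of \cite{Fu} exclude only compatible metrics. Whether other harmonic metrics exist in those cases is left open in \cite[Section 1.3]{Fu}.
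 \item The proof in \cite{Fu}, the only earlier one we know of, rests on the correspondence between wild harmonic bundles with a real structure and good polystable filtered Higgs bundles with a perfect pairing \cite[Theorem 3.28]{LM}. It computes the degrees of the Higgs subbundles, classifies the filtered extensions at $\infty$, and treats the monomials of degree 1 and 2 on $\C^*$ by separate constructions. None of this is needed here. Beyond basic Sobolev space theory, we quote only Trudinger's inequality and interior $L^r$ regularity for $\partial_{\zb}$ and $\Delta$.
\end{itemize}
\end{Remark}

The proof has four steps.
\begin{description}\itemsep=0pt
 \item[Step 1] We make $\theta(q)$ triangular in a global frame. Unlike a Jordan frame, this frame does not degenerate at the zeros of $f$.
 \item[Step 2] We write down compatible metrics in terms of a real function $u$ and a complex function $w$. Equation \eqref{hitchin} becomes a pair of scalar equations.
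 \item[Step 3] We solve these by minimizing an energy, on $\C$ and $\C^*$ at once. The growth of $f$ is needed only to exhibit one pair of finite energy.
 \item[Step 4] For an arbitrary harmonic metric, two diagonal entries of \eqref{hitchin} give a differential inequality. It has no solution on $\C$ if $f$ grows at most linearly.
\end{description}

Several ideas come from earlier work. In Step 1, the discriminant computation and the eigenvector $s_1$ are as in \cite{Fu}, and the triangular form is of the Miura type familiar from \cite{DS}. The energy is a renormalized form of Donaldson's functional \cite{Do,Si1}. The closest precedent for Steps 2 and 3 is the functional of a conformal factor and a $\bar\partial$-potential on a closed surface, introduced by Gon\c{c}alves and Uhlenbeck \cite{GU} and minimized by Huang, Lucia and Tarantello \cite{HLT}. Step 4 starts from the standard curvature inequality for a $\theta$-invariant flag, used for instance in \cite{Si2,DL}. Averaging over circles and subtracting a multiple of $\log|z|$ are classical devices for the equation of prescribed negative curvature in the plane; see Sattinger \cite{Sa}, Ni \cite{Ni} and McOwen \cite{Mc}.

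\section{Preliminaries}
Subscripts $z$ and $\zb$ denote derivatives, $\Delta=4\partial_z\partial_{\zb}$, and integrals are taken with respect to Lebesgue measure.

\subsection{Hitchin's equation in a unitary frame}
Let $s=(s_1,s_2,s_3)$ be a holomorphic frame in which a Higgs field has the matrix $A_0\,\dd z$. For a smooth map $G\colon X\to \mathrm{GL}(3,\C)$, let $h$ be the metric for which the frame $sG$ is unitary, and put
\[
 A=G^{-1}A_0G,\qquad B=G^{-1}G_{\zb}.
\]
In the frame $sG$, the Higgs field is $A\,\dd z$ and the Chern connection is $\dd+B\,\dd\zb-B^*\dd z$. Hence the left-hand side of \eqref{hitchin} is $M\,\dd z\wedge\dd\zb$, where $M$ is the Hermitian matrix
\begin{equation}\label{M}
 M=B_z+(B_z)^*+[B,B^*]+[A,A^*].
\end{equation}

\subsection{Sobolev spaces}
Besides the theorems of Poincar\'e, Sobolev and Rellich, we use two textbook facts about functions on a plane domain.
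\begin{itemize}
 \item[(T)] If $u$ ranges over a bounded set of real functions in $W^{1,2}_\loc$, then $e^{u}$ and $e^{-u}$ stay bounded in $L^r_\loc$ for every $r<\infty$. This follows from Trudinger's inequality \cite[Theorem 7.15]{GT} after multiplying $u$ by a cut-off function.
 \item[(E)] Let $1<r<\infty$ and $j\ge0$. There is a constant $k_r$ with $\|\nabla\psi\|_{L^r}\le k_r\|\psi_{\zb}\|_{L^r}$ for all compactly supported $\psi\in W^{1,r}$. Moreover, a distribution $\psi$ lies in $W^{j+1,r}_\loc$ as soon as one of $\psi_z$, $\psi_{\zb}$, $\Delta\psi$ lies in $W^{j,r}_\loc$. These are the usual consequences of the Calder\'on--Zygmund inequality and Weyl's lemma; see \cite[Chapter 4]{AIM} and \cite[Chapter 9]{GT}.
\end{itemize}

\section{Main results}
From now on $\Sigma_{X,q}$ has at most two sheets, and we write $C=C_{X,3}$.

The characteristic polynomial of $\theta(q)/\dd z$ is $t^3-2Q_2t-Q_3$. Its discriminant vanishes, so $32Q_2^3=27Q_3^2$. Put $g=3Q_3/(4Q_2)$, or $g=0$ if $Q_2\equiv0$. Then
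\[
 Q_2=\tfrac32g^2,\qquad Q_3=2g^3,
\]
and in particular the rational function $g$ has no pole in $X$. This proves the formulas for $q$ in both theorems, with $f=2^{1/3}g$ on $\C$ and $f=2^{1/3}zg$ on $\C^*$. We set $p=3g$.

\begin{Lemma}\label{frame}
There is a holomorphic frame $s$ of $\K_{X,3}$ on $X$ with $C(s_i,s_j)=\delta_{i+j,4}$, in which $\theta(q)+g\,\dd z\,\id$ has the matrix $A_0\,\dd z$, where
\[
 A_0=\begin{pmatrix}0&1&0\\0&p&1\\0&0&0\end{pmatrix}.
\]
\end{Lemma}
\begin{proof}
In the frame $(\dd z,1,(\dd z)^{-1})$ we have $\theta(q)+g\,\dd z\,\id=T\,\dd z$, with $T$ as below. Take
\[
 T=\begin{pmatrix}g&\frac32g^2&2g^3\\1&g&\frac32g^2\\0&1&g\end{pmatrix},\qquad
 s_1=\begin{pmatrix}-\frac12g^2\\-g\\1\end{pmatrix},\quad
 s_2=\begin{pmatrix}g\\1\\0\end{pmatrix},\quad
 s_3=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Then $Ts_1=0$, $Ts_2=s_1+3gs_2$ and $Ts_3=s_2$. The values $C(s_i,s_j)$ are read off directly.
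\end{proof}

Adding a scalar to the Higgs field does not change \eqref{hitchin}. We may therefore use \eqref{M} with this $A_0$.

\subsection{Existence of harmonic bundles}\label{existence}
For a real function $u$ and a complex function $w$ on $X$, define
\[
 a=e^u(1-pw),\qquad b=e^{2u}\bigl(pw^2-2w\bigr),\qquad c=e^uw_{\zb},
\]
and $V(u,w)=2|a|^2+|b|^2+2|c|^2$. Note that
\begin{equation}\label{key}
 a^2-pb=e^{2u}.
\end{equation}

\begin{Lemma}\label{reduction}
Every smooth solution $(u,w)$ of the system
\begin{equation}\label{system}
 \Delta u=2\bigl(|a|^2+|b|^2+|c|^2\bigr),\qquad (e^uc)_z=-e^u(\bar pa+\bar ab)
\end{equation}
gives a harmonic metric of $(\K_{X,3},\theta(q))$ compatible with $C$.
\end{Lemma}
\begin{proof}
Let $h$ be the metric for which the frame
\[
 \sigma_1=e^{-u}s_1,\qquad \sigma_2=s_2+ws_1,\qquad \sigma_3=e^u\bigl(s_3-ws_2-\tfrac12w^2s_1\bigr)
\]
is unitary. We have $C(\sigma_i,\sigma_j)=\delta_{i+j,4}$. Thus $C$ maps this frame to a permutation of its dual frame, and $h$ is compatible with $C$. Applying $T$ and $\partial_{\zb}$ to the $\sigma_i$, we find
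\[
 A=\begin{pmatrix}0&a&b\\0&p&a\\0&0&0\end{pmatrix},\qquad
 B=\begin{pmatrix}-u_{\zb}&c&0\\0&0&-c\\0&0&u_{\zb}\end{pmatrix}.
\]
Substitution in \eqref{M} gives $M_{22}=M_{13}=0$ and
\[
 M_{11}=-M_{33}=-\tfrac12\Delta u+|a|^2+|b|^2+|c|^2,\qquad
 M_{12}=-M_{23}=c_z+u_zc+\bar pa+\bar ab.
\]
These entries vanish by \eqref{system}.
\end{proof}

For the rest of this subsection, assume that $\deg f\ge2$ if $X=\C$, and that $f$ is non-constant if $X=\C^*$. In the second case we may also assume that $f$ has a pole at $\infty$, because pulling back by $z\mapsto1/z$ replaces $f(z)$ with $-f(1/z)$. Thus, as $z\to\infty$, we have $1/p=O(|z|^{-2})$ on $\C$ and $1/p=O(1)$ on $\C^*$.

Choose $R>0$ so that all zeros of $p$ lie in $|z|<R$. Let $\chi$ be a smooth real function equal to $0$ for $|z|\le R$ and to $1$ for $|z|\ge2R$. Define smooth functions on $X$ by
\begin{equation}\label{reference}
 u_0=\Bigl(\beta+\frac\chi8\Bigr)\log|z|,\qquad w_0=\frac\chi p,\qquad\text{where}\quad
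 \beta=\begin{cases}0&\text{if $X=\C$,}\\-3/4&\text{if $X=\C^*$.}\end{cases}
\end{equation}
For $|z|<R$ we have $V(u_0,w_0)=2|z|^{2\beta}$. For $|z|>2R$ we have $V(u_0,w_0)=|z|^{4\beta+1/2}|p|^{-2}=O(|z|^{-5/2})$. Hence $V(u_0,w_0)$ is integrable on $X$. The function $\rho=\Delta u_0$ vanishes outside the annulus $\Omega=\{R<|z|<2R\}$, and $\int_\Omega\rho=\pi/4$ by Green's formula.

Let $\mathcal A$ be the set of pairs $(v,w)$ such that $v\in W^{1,2}_\loc(X,\R)$ and $w\in W^{1,r}_\loc(X,\C)$ for all $1<r<2$. We always write $u=u_0+v$. Define $J\colon\mathcal A\to\R\cup\{+\infty\}$ by
\[
 J(v,w)=\int_X\bigl(|\nabla v|^2+V(u,w)\bigr)-2\int_\Omega\rho v.
\]
We have just seen that $J(0,w_0)<\infty$.

\begin{Lemma}\label{minimum}
The functional $J$ attains its minimum on $\mathcal A$.
\end{Lemma}
\begin{proof}
Let $\langle v\rangle$ be the mean of $v$ over $\Omega$. Below, $\delta$, $k$ and $k'$ are positive constants independent of $(v,w)$. Poincar\'e's inequality on $\Omega$ gives
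\[
 2\int_\Omega\rho v=\frac\pi2\langle v\rangle+2\int_\Omega\rho\,(v-\langle v\rangle)\le\frac\pi2\langle v\rangle+\frac12\int_X|\nabla v|^2+k.
\]
By \eqref{key}, $e^{2u}\le\frac12V+\frac12|p|^2$. Integrating over $\Omega$ and using Jensen's inequality, we get $\delta e^{2\langle v\rangle}\le\frac12\int_XV+k'$. Therefore
\begin{equation}\label{coercive}
 J(v,w)\ge\frac12\int_X\bigl(|\nabla v|^2+V\bigr)+\Bigl(\delta e^{2\langle v\rangle}-\frac\pi2\langle v\rangle\Bigr)-k-k'.
\end{equation}
The second term tends to $+\infty$ as $\langle v\rangle\to\pm\infty$. In particular, $\inf J$ is finite.

Take a minimizing sequence $(v_n,w_n)$. By \eqref{coercive}, the numbers $\langle v_n\rangle$ are bounded, and $\nabla v_n$, $a_n$, $c_n$ are bounded in $L^2(X)$. By Poincar\'e's inequality, $v_n$ is bounded in $W^{1,2}_\loc$. Then (T) and H\"older's inequality show that
\[
 (w_n)_{\zb}=e^{-u_n}c_n\qquad\text{and}\qquad pw_n=1-e^{-u_n}a_n
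\]
are bounded in $L^r_\loc$ for every $1<r<2$. Let $\eta\in C_c^\infty(X)$ be equal to $1$ near a given compact set and near the finitely many zeros of $p$ in $X$. Then $\eta_{\zb}/p$ is smooth, so
\[
 (\eta w_n)_{\zb}=\eta\,(w_n)_{\zb}+(\eta_{\zb}/p)\,pw_n
\]
is bounded in $L^r$. By (E), $w_n$ is bounded in $W^{1,r}_\loc$ for every $1<r<2$.

After passing to a subsequence, $(v_n,w_n)$ converges to some $(v,w)\in\mathcal A$, weakly in these local Sobolev spaces and almost everywhere, and $c_n$ converges weakly in $L^2(X)$ to some $c_\infty$. The functions $e^{-u_n}$ converge almost everywhere and are bounded in $L^3_\loc$, so they converge to $e^{-u}$ in $L^2_\loc$. We can thus pass to the limit in $(w_n)_{\zb}=e^{-u_n}c_n$ in the sense of distributions, and obtain $c_\infty=e^uw_{\zb}=c$. Now apply weak lower semicontinuity of the $L^2$ norm to $\nabla v_n$ and $c_n$, and Fatou's lemma to $|a_n|^2$ and $|b_n|^2$. Since $\int_\Omega\rho v_n\to\int_\Omega\rho v$, we conclude that $J(v,w)\le\inf J$.
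\end{proof}

\begin{Lemma}\label{smooth}
If $(v,w)$ minimizes $J$, then $(u,w)$ is a smooth solution of \eqref{system}.
\end{Lemma}
\begin{proof}
By (T) and Sobolev's embedding, $e^{\pm u}$ and $w$ lie in $L^r_\loc$ for every $r<\infty$. Hence so do $a$ and $b$.

Let $\psi\in C_c^\infty(X)$ and $t\in\R$. For real $\psi$, replacing $v$ with $v+t\psi$ multiplies $a$, $b$, $c$ by $e^{t\psi}$, $e^{2t\psi}$, $e^{t\psi}$. For complex $\psi$, replacing $w$ with $w+t\psi$ changes them into
\[
 a-te^up\psi,\qquad b-2te^ua\psi+t^2e^{2u}p\psi^2,\qquad c+te^u\psi_{\zb},
\]
which are polynomials in $t$ with coefficients in $L^2(X)$. In both cases $J$ is finite and differentiable in $t$. Its derivative at $t=0$ vanishes, that is,
\begin{gather*}
 \int_X\Bigl(\nabla v\cdot\nabla\psi-\rho\psi+2\bigl(|a|^2+|b|^2+|c|^2\bigr)\psi\Bigr)=0,\\
 \operatorname{Re}\int_Xe^u\Bigl(c\,(\bar\psi)_z-(\bar pa+\bar ab)\bar\psi\Bigr)=0.
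\end{gather*}
Since $\Delta u=\rho+\Delta v$, this is \eqref{system} in the sense of distributions. With $\gamma=e^uc$, we can write the system as
\[
 \gamma_z=-e^u(\bar pa+\bar ab),\qquad w_{\zb}=e^{-2u}\gamma,\qquad \Delta u=2\bigl(|a|^2+|b|^2+e^{-2u}|\gamma|^2\bigr).
\]
By (E), the first equation gives $\gamma\in W^{1,r}_\loc$ for every $r<\infty$. The other two then give the same for $w$ and $u$. All three right-hand sides are smooth functions of $(z,u,w,\gamma)$, and composition with smooth functions preserves $W^{j,r}_\loc$ when $j\ge1$ and $r>2$. By (E) and induction, $u$, $w$ and $\gamma$ lie in $W^{j,r}_\loc$ for every $j$, so they are smooth.
\end{proof}

Lemmas \ref{reduction}--\ref{smooth} prove the existence statements of Theorems \ref{main} and \ref{mainstar}.

\begin{Remark}
On $\C$, the same proof works with $1/8$ in \eqref{reference} replaced by any $\alpha\in(0,(\deg f-1)/2)$. Since $\nabla v\in L^2(\C)$, the mean of $\log|s_1|_h=u$ over the circle $|z|=e^t$ is $\alpha t+O(\sqrt t)$ as $t\to\infty$. Different values of $\alpha$ thus give different metrics, which recovers the non-uniqueness observed in \cite{Fu}. That paper also classifies the compatible harmonic metrics on $\C$, as a complement to its main theorems. We do not reprove the classification.
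\end{Remark}

\subsection{The case of $\C$}
The next proposition completes the proof of Theorem \ref{main}.

\begin{Proposition}\label{none}
If $X=\C$ and $f$ is zero or has degree at most $1$, then $(\K_{\C,3},\theta(q))$ has no harmonic metric.
\end{Proposition}
\begin{proof}
Suppose that $h$ is harmonic. The Gram--Schmidt process gives a unitary frame $sG$, where $G$ is upper triangular with positive diagonal entries $e^{-u_1}$, $e^{-u_2}$, $e^{-u_3}$. Then $A$ and $B$ are upper triangular, $A$ has the diagonal $(0,p,0)$, and $B_{ii}=-(u_i)_{\zb}$. The equations $M_{11}=0$ and $M_{33}=0$ read
\[
 \tfrac12\Delta u_1=\sum_{j=2,3}\bigl(|A_{1j}|^2+|B_{1j}|^2\bigr),\qquad
 -\tfrac12\Delta u_3=\sum_{i=1,2}\bigl(|A_{i3}|^2+|B_{i3}|^2\bigr).
\]
Hence $\phi=u_1-u_3$ satisfies $\Delta\phi\ge|A_{12}|^2+|A_{23}|^2+|A_{13}|^2$. The only non-zero entry of $A_0^2-pA_0$ is a $1$ in position $(1,3)$. Conjugating by $G$ gives $A_{12}A_{23}-pA_{13}=e^\phi$. It follows that
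\begin{equation}\label{ineq}
 e^\phi\le\Delta\phi+|p|\sqrt{\Delta\phi},
\end{equation}
and in particular $\Delta\phi>0$.

Let $m(t)$ be the mean of $\phi$ over the circle $|z|=e^t$. Then $m'(t)=\frac1{2\pi}\int_{|z|<e^t}\Delta\phi>0$, and the mean of $\Delta\phi$ over this circle is $e^{-2t}m''(t)$. By assumption there is $k>0$ with $|p|\le k|z|$ for $|z|\ge1$. We average \eqref{ineq}, applying Jensen's inequality to the exponential and to the square root, and obtain
\[
 e^m\le e^{-2t}m''+ke^t\sqrt{e^{-2t}m''}\le m''+k\sqrt{m''}\qquad(t\ge0).
\]
As $m\ge m(0)$, this bounds $m''$ below by a positive constant on $[0,\infty)$. So $\sqrt{m''}$ is at most a constant multiple of $m''$ there, and $m''\ge\varepsilon e^m$ for some $\varepsilon>0$. Decrease $\varepsilon$ so that also $m'(0)^2\ge2\varepsilon e^{m(0)}$. The function $(m')^2-2\varepsilon e^m$ has derivative $2m'(m''-\varepsilon e^m)\ge0$, so it stays non-negative. Consequently
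\[
 \bigl(e^{-m/2}\bigr)'\le-\sqrt{\varepsilon/2}\qquad\text{on $[0,\infty)$},
\]
which is impossible for the positive function $e^{-m/2}$.
\end{proof}

\subsection{The case of $\C^*$}
By Section \ref{existence}, only constant $f$ remains. The covering $\exp\colon\C\to\C^*$ pulls $\dd z/z$ back to $\dd z$. It therefore pulls $(\K_{\C^*,3},\theta(q))$ back to the Higgs bundle of Theorem \ref{main} with the same constant $f$. A harmonic metric would pull back to a harmonic metric, contrary to Proposition \ref{none}. This completes the proof of Theorem \ref{mainstar}.

\end{document}
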